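# Exact Error Exponents for Quantum Communication Near Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the reliability function of unassisted quantum communication, on an interval of rates below capacity, for every degradable qubit channel and for a class of channels of higher dimension. It is the maximum of the fixed point of an explicit single-letter contraction. For the amplitude damping channel it is strictly larger than the Rényi random coding exponent, even when the latter is regularized. The optimal codes are superpositions of input states with exponentially different weights, and this construction gives a new achievable exponent for every channel. We also prove a sphere packing bound for an open class of degradable channels, with no symmetry assumption. When the complementary channel is onto, it is tight up to fourth order in the gap to capacity.

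## 1 Introduction

In this paper we compute the reliability function $\mathsf E(r)$, the best exponent with which the error of quantum communication at rate $r$ can decay. For every noisy degradable qubit channel, and all $r$ in an interval below its capacity $Q$, we show that $\mathsf E(r)=\max_PF(P)$, where $F$ is the unique continuous solution of

$$F(P)=\min_{T:\,T_X=P}\ \max_{T':\,T'_Z=T_Z}\Big\{D(T)+\tfrac12\big[I(T)-r+F(T'_X)-D(T')\big]_+\Big\}.\tag{1}$$

Here $T$ and $T'$ are joint distributions of one letter each of the input $X$, the output $Y$ and the environment $Z$. The quantity $D(T)$ is a divergence from the channel, and $I(T)=H(T_Y)-H(T_Z)$.

Our starting point is the work of Mojahedian, Beigi, Gohari, Yassaee and Aref [1]. Using interpolation of vector-valued $L_p$-norms, they obtained the exponent $\frac{\alpha-1}{\alpha}(H_\alpha(R|E)-r)$, $1<\alpha\le2$, for entanglement generation (see also [2, 3, 4]). The best general bound known to us is the regularized exponent of Berta, Cheng and Yao [5], recalled in (5) below. They showed that it is tight at high rates for a class of dephasing channels. The exact exponent of Haar-random decoupling is now known [6], but it does not limit what other codes can do. The recent strong converses (see [7] and the work of Kondra et al. and of Cheng and Tomamichel discussed there) concern rates above capacity. To our knowledge, the reliability function of the amplitude damping channel was not known at any rate in $(0,Q)$.

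For classical and classical-quantum channels, the random coding exponent is optimal near capacity [8, 9, 10, 11]. We show that its quantum analogue is not. A code fails when the environment sees an unlikely outcome that leaves too little conditional entropy. If the code has a second branch that produces the same outcome more often, then the first branch is hidden from the environment. The second branch can be hidden by a third, and so on. Equation (1) finds the best weights for these branches.

The achievability proofs use Gaussian codes as in [12] and the interpolation method of [1, 4]. The converse proofs follow Haroutunian's idea of passing to a worse channel (see [13]). To apply it to quantum codes we measure the receiver and the environment separately, and adapt the blowing-up argument of Beigi and Tomamichel [7] to the resulting vector. Our converse results hold only near capacity. Low rates, which are open even classically, and non-degradable channels are not settled here.

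Section 2 fixes notation and Section 3 states the main theorem. Section 4 contains the coding theorems and Section 5 the sphere packing bound. Section 6 completes the proof of the main theorem and treats amplitude damping.

## 2 Codes, entropies and types

All spaces are finite dimensional, logarithms are natural, and $h$ is the binary entropy. For a vector $\psi$ we write $\psi_S$ for the marginal of $|\psi\rangle\langle\psi|$ on $S$. Let $\mathcal N$ be a channel with Stinespring isometry $V:A\to B\otimes E$ and complementary channel $\mathcal N^c$. We choose $B,E$ so that $\mathcal N(\mathbb 1)$ and $\mathcal N^c(\mathbb 1)$ are invertible.

A code of dimension $m$ consists of a unit vector $\xi\in R\otimes A^n$, with $\dim R=m$, and a decoding channel $B^n\to R'$. Its *output* is $\psi=V^{\otimes n}\xi$. Its *error* is $1-\operatorname{tr}(\Phi\,\omega_{RR'})$, where $\omega$ is the decoded state and $\Phi$ projects on the maximally entangled vector. By linearity, mixed inputs do not help. Let $\epsilon_n(r)$ be the least error for $m=\lceil e^{nr}\rceil$, and put

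$$\mathsf E(r)=\lim_{n\to\infty}-\tfrac1n\log\epsilon_n(r).$$

Lower bounds on $\mathsf E$ refer to the lower limit and upper bounds to the upper limit. Below capacity, requiring $\xi_R$ to be maximally mixed multiplies the error by at most four, by Uhlmann's theorem. Entanglement transmission therefore has the same exponent.

Let $I_c(\rho)=H(\mathcal N(\rho))-H(\mathcal N^c(\rho))$. For an input $\rho$ with invertible outputs $\tau=\mathcal N(\rho)$ and $\sigma=\mathcal N^c(\rho)$, define

$$L=-\log\tau_B+\log\sigma_E,\qquad L^{(n)}=L_1+\dots+L_n.$$

We call $L$ the *information density* of $\rho$, and denote its variance in $V\rho V^\dagger$ by $v(\rho)$.

The channel, or its isometry, is *degradable* if $\mathcal N^c=\mathcal M\circ\mathcal N$ for a channel $\mathcal M$. Then $I_c$ is concave and the capacity is $Q=Q(V)=\max I_c$. Moreover, every unit vector $u=V^{\otimes n}\xi$ satisfies

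$$H(R|E^n)_u=H(B^n)_u-H(E^n)_u\le\min\big\{\langle u|L^{(n)}|u\rangle,\ nQ\big\}.\tag{2}$$

The first bound is the data processing inequality $D(u_{E^n}\|\sigma^{\otimes n})\le D(u_{B^n}\|\tau^{\otimes n})$. The second is due to Devetak and Shor [14].

Throughout, $1<\alpha\le2$ and $\beta=1-1/\alpha$. For $y\in R\otimes B\otimes E$, let $\|y\|_p$ be the $\ell_p$-norm of its Schmidt coefficients across $RE:B$. This is a Schatten norm. If $\psi$ is the output of a purification of $\rho$, and $\sigma$ is a state of $E$, set

$$H_\alpha(\rho|\sigma)=-D_\alpha(\psi_{RE}\|\mathbb 1\otimes\sigma)=-\tfrac1{\alpha-1}\log\|\sigma^{-\beta/2}\psi\|_{2\alpha}^{2\alpha},\qquad H_\alpha(\mathcal N)=\max_{\rho,\sigma}H_\alpha(\rho|\sigma).$$

Here $D_\alpha$ is the sandwiched Rényi divergence, with the usual support convention; see [15] for its properties. Thus $H_\alpha(\mathcal N)$ is the entropy used in [1], maximized over inputs. The quantity $H_\alpha(\rho|\sigma)$ is non-increasing in $\alpha$, and

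$$H_\alpha(\rho|\sigma)\le I_c(\rho)-D(\mathcal N^c(\rho)\|\sigma).\tag{3}$$

For $\rho,\sigma>0$ it is smooth in $(\beta,\rho,\sigma)$, including at $\beta=0$, where (3) is an equality. Locally uniformly in $\rho>0$,

$$H_\alpha(\rho|\mathcal N^c(\rho))=I_c(\rho)-\tfrac12\beta v(\rho)+O(\beta^2).\tag{4}$$

The exponent of [5] is stated there through the Petz coherent information. By duality of conditional entropies, in our normalization it reads

$$\mathsf E_{\rm rc}(r)=\sup_n\ \sup_{1<\alpha\le2}\ \max_{\rho_{A^n}}\ (\alpha-1)\Big(\tfrac1nH_\alpha\big(\rho\,\big|\,(\mathcal N^c)^{\otimes n}(\rho)\big)-r\Big).\tag{5}$$

### 2.1 Monomial channels

We call $\mathcal N$ *monomial* if, in suitable bases,

$$V|x\rangle=\sum_{y,z}e^{i\varphi(x,y,z)}\sqrt{W(y,z|x)}\,|y\rangle|z\rangle,$$

where $W$ is a conditional distribution and, on its support $\Gamma$, any two of $x,y,z$ determine the third. A *reweighting* of $V$ replaces $W$ by another conditional distribution with support $\Gamma$ and keeps the phases.

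For an input distribution $P$, let $PW$ be the joint distribution on $\Gamma$. For a distribution $T$ on $\Gamma$, put

$$D(T)=D(T\|T_XW),\qquad I(T)=H(T_Y)-H(T_Z).$$

Diagonal inputs have diagonal outputs, so $I_c(P)=I(PW)$.

A pair $(y^n,z^n)$ that can occur determines $x^n$. Hence each joint type $T$ defines a projection $\Pi_T$ on $B^nE^n$. Let $\Pi_P$ project on the inputs of type $P$. Let $W^n(T)=e^{-nD(T)+O(\log n)}$ be the probability of the joint type $T$, given an input string of type $T_X$ [13]. For every reweighting $V'$ we have

$$(V'^{\otimes n})^\dagger\,\Pi_T\,V^{\otimes n}=\sqrt{W'^n(T)W^n(T)}\;\Pi_{T_X}.\tag{6}$$

Given an input $\xi$ with output $\psi$, write $p(P)=\|\Pi_P\xi\|^2$ and $p(T)=\|\Pi_T\psi\|^2$. By (6), $p(T)=p(T_X)W^n(T)$, whatever the coherences of $\xi$. The environment has type $\mu$ with probability $p(\mu)=\sum_{T_Z=\mu}p(T)$.

## 3 A fixed point formula

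**Definition 1.** Fix a monomial channel and a rate $r>0$. For an upper semicontinuous function $f$ on input distributions, with values in $[-\infty,\infty)$, define

$$g_f(\mu)=\max_{T'_Z=\mu}\{f(T'_X)-D(T')\},\qquad \Lambda_f(T)=I(T)-r+g_f(T_Z),$$

$$\mathcal Bf(P)=\inf_{T_X=P}\big\{D(T)+\tfrac12[\Lambda_f(T)]_+\big\}.$$

Equation (1) is the equation $F=\mathcal BF$.

**Proposition 1.** *The map $\mathcal B$ has a unique continuous fixed point $F_r$, and $0\le F_r\le[\max_PI(PW)-r]_+$. If $f\le\mathcal Bf$, then $f\le F_r$.*

*Proof.* Parametrizing $T$ and $T'$ by their conditional distributions shows that $\mathcal B$ preserves continuity. It is monotone, and $\mathcal B(f+c)\le\mathcal Bf+c/2$ for constants $c\ge0$. Hence it contracts the uniform norm by a factor $1/2$ and has a unique fixed point. The choice $T=PW$ gives $\max F_r\le\frac12[\max_PI(PW)-r+\max F_r]_+$, which implies the upper bound. Finally, suppose $f\le\mathcal Bf$ and $c=\sup(f-F_r)>0$. Then $f\le\mathcal B(F_r+c)\le F_r+c/2$, a contradiction. ∎

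In particular, the iterates of $\mathcal B$ converge to $F_r$ geometrically. We can now state the main result.

**Theorem 2.** *Every monomial channel satisfies $\mathsf E(r)\ge\max_PF_r(P)$ for all $r>0$. Suppose in addition that*

(i) *all reweightings sufficiently close to $V$ are degradable, and*

(ii) *every maximizer $P$ of $I(PW)$ has full support and $v(P)>0$.*

*Then there is $r_0<Q$ such that*

$$\mathsf E(r)=\max_PF_r(P)\qquad\text{for all rates } r\in(r_0,Q).$$

The lower bound is proved in Section 4 and the upper bound in Section 6.

**Corollary 3.** *The formula of Theorem 2 holds for every degradable qubit-to-qubit channel with $0<Q<\log2$.*

*Proof.* Such a channel has two Kraus operators [16]. Every qubit channel with two Kraus operators is degradable or antidegradable, and up to unitaries its Kraus operators are $\operatorname{diag}(\cos s,\cos t)$ and $\sin t\,|0\rangle\langle1|+\sin s\,|1\rangle\langle0|$ [17]. It is therefore monomial, with $y=x+z$ modulo $2$.

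Nearby reweightings have positive coherent information. They are thus not antidegradable, and (i) follows. By concavity and covariance under $\operatorname{diag}(1,-1)$, we have $\max_PI(PW)=Q>0$. Point masses have $I(PW)=0$, so maximizers have full support. Since $0<Q<\log2$, some $x$ has two possible pairs $(y,z)$. If $v(P)=0$, the ratio $\sigma(z)/\tau(y)$ is the same on both pairs. Then $\sigma$ is a permutation of $\tau$, and $I(PW)=0$. This proves (ii). ∎

The hypotheses also hold in higher dimension. An example is $V|x\rangle=\sqrt{1-p_x}\,|x\rangle|\mathsf e\rangle+\sqrt{p_x}\,|\mathsf e\rangle|x\rangle$, with all erasure probabilities $p_x$ close to a common value in $(0,1/2)$.

## 4 A coding theorem

The idea of hiding one branch of a code behind another applies to every channel.

**Theorem 4.** *Let $\mathcal N$ be any channel. For all inputs $\rho_0,\dots,\rho_k$ and orders $\alpha_0,\dots,\alpha_{k-1}\in(1,2]$, with $\beta_j=1-1/\alpha_j$,*

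$$\mathsf E(r)\ge\sum_{j=0}^{k-1}\beta_0\beta_1\cdots\beta_j\Big(H_{\alpha_j}\big(\rho_j\,\big|\,\mathcal N^c(\rho_{j+1})\big)-r\Big).$$

Since $\sum_{j\ge1}\beta^j=\alpha-1$, constant sequences for the channels $\mathcal N^{\otimes n}$ recover $\mathsf E\ge\mathsf E_{\rm rc}$.

The proof uses two one-shot lemmas. Inverses are taken on supports. Operator monotonicity of the square root gives

$$\|\sigma'^{-1/4}\phi\|_4\le\|\sigma^{-1/4}\phi\|_4\qquad\text{if }\sigma\le\sigma'\text{ and }\operatorname{supp}\phi_E\subseteq\operatorname{supp}\sigma.\tag{7}$$

**Lemma 5.** *Let $\psi=V\xi$ be a unit vector, with a reference system of any dimension. Suppose $\psi=\eta+\phi$ and $\operatorname{supp}\phi_E\subseteq\operatorname{supp}\psi_E$. For every $m$ there is a code of dimension $m$ with error at most*

$$6\big(\|\eta\|^2+m\|\psi_E^{-1/4}\phi\|_4^4\big).$$

*Proof.* Let $d$ be the Bures distance between positive operators, that is, the least distance between their purifications. We use

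$$d(X,X+Y)^2\le\operatorname{tr}Y,\qquad d(X,Y)^2\le\|Y^{-1/4}(X-Y)Y^{-1/4}\|_2^2,$$

the latter when $\operatorname{supp}X\subseteq\operatorname{supp}Y$. To see the second bound, apply a measurement that preserves the fidelity, use $(\sqrt p-\sqrt q)^2\le(p-q)^2/q$, and then use data processing for $D_2$.

Let $G:R\to\mathbb C^m$ have independent centered complex Gaussian entries of variance $1/m$. Put $\pi=\mathbb 1/m$ and $\sigma=\phi_E+\eta_E\ge\psi_E/2$. By the triangle inequality,

$$d_G:=d(G\psi_{RE}G^\dagger,\pi\otimes\sigma)\le\|G\eta\|+\|\eta\|+d(G\phi_{RE}G^\dagger+\pi\otimes\eta_E,\ \pi\otimes\sigma).$$

For fixed $i,j$, the centered variables $G_{ia}\bar G_{jb}-\delta_{ij}\delta_{ab}/m$ are orthogonal and have variance $m^{-2}$. Hence $\mathbb E\|GXG^\dagger-\pi\otimes\operatorname{tr}_RX\|_2^2=\|X\|_2^2$ for every $X_{RE}$. The last term in the display therefore has mean square at most

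$$m\|\sigma^{-1/4}\phi\|_4^4\le2m\|\psi_E^{-1/4}\phi\|_4^4.$$

Thus $\mathbb E\,d_G^2\le\epsilon$, where $\epsilon$ is the claimed bound.

Since $\mathbb E\|G\psi\|^2=1$, some $G$ with $G\psi\ne0$ satisfies $d_G^2\le\epsilon\|G\psi\|^2$. By Uhlmann's theorem, an isometry on $B$ brings $G\psi$ within distance $d_G$ of a vector in the range of $\Phi$. Decode with this isometry and use the input $G\xi/\|G\xi\|$. ∎

**Lemma 6.** *Let $y\in R\otimes B\otimes E$ and $\sigma\ge0$ with $\operatorname{supp}y_E\subseteq\operatorname{supp}\sigma$. Then $y=\eta+\phi$, where $\operatorname{supp}\phi_E\subseteq\operatorname{supp}\sigma$ and*

$$\max\big\{\|\eta\|^2,\ m\|\sigma^{-1/4}\phi\|_4^4\big\}\le C:=m^{\alpha-1}\|\sigma^{-\beta/2}y\|_{2\alpha}^{2\alpha}.$$

*Proof.* For $\alpha=2$ take $\phi=y$. Otherwise let $\sigma^{-\beta/2}y=\sum_is_i|u_i\rangle_{RE}|w_i\rangle_B$ be a Schmidt decomposition, and define

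$$y(z)=m^{\alpha(2\beta-z)/4}\,\sigma^{z/4}\sum_is_i^{\alpha(1-z/2)}|u_i\rangle|w_i\rangle.$$

This function is bounded and analytic on $0\le\operatorname{Re}z\le1$, and $y(2\beta)=y$. On $\operatorname{Re}z=0$ we have $\|y(z)\|^2=C$. On $\operatorname{Re}z=1$ we have $m\|\sigma^{-1/4}y(z)\|_4^4=C$. Write $y(2\beta)$ as the average of its boundary values under harmonic measure, and let $\eta$ and $\phi$ be the contributions of the two lines. ∎

*Proof of Theorem 4.* We may assume that the entropies $H_j$ in the statement are finite. Put $F_k=0$ and $F_j=\beta_j(H_j-r+F_{j+1})$, so that the claimed exponent is $F_0$. Let $Z=\sum_je^{nF_j}$ and $q_j=e^{nF_j}/Z$. With $\xi_j$ purifying $\rho_j$, take

$$\xi=\sum_{j=0}^k\sqrt{q_j}\,|j\rangle\otimes\xi_j^{\otimes n},$$

where $|j\rangle$ is part of the reference. Then $\psi_{E^n}\ge q_{j+1}\mathcal N^c(\rho_{j+1})^{\otimes n}$.

For $j<k$, split the $j$-th branch of $\psi$ by Lemma 6, taking this lower bound as $\sigma$. Since $m\le2e^{nr}$, the constant in the lemma is

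$$m^{\alpha_j-1}q_j^{\alpha_j}q_{j+1}^{1-\alpha_j}e^{-n(\alpha_j-1)H_j}\le2/Z.$$

Put the last branch, whose squared norm is $1/Z$, entirely into $\eta$. By (7), the triangle inequality and Lemma 5, there is a code with error at most $24(k+1)^4/Z$. Finally, $Z\ge e^{nF_0}$. ∎

*Proof of the lower bound in Theorem 2.* Write $F=F_r$. Give each input type the probability $p(P)=e^{nF(P)}/Z$, spread uniformly over its type class, and take $\xi=\sum\sqrt{p(x^n)}|x^n\rangle|x^n\rangle$. By continuity, $Z=e^{n\max F+o(n)}$. Round the maximizer in $g_F(\mu)$ to a joint type, separately for each $z$. This gives $p(\mu)\ge e^{ng_F(\mu)-o(n)}/Z$, uniformly over types $\mu$.

Since any two letters determine the third, $\psi_{E^n}$ and the $B^n$-marginal of $\Pi_T\psi$ are diagonal. They are also constant on type classes. With $u=F(T_X)-D(T)$, we obtain

$$\|\Pi_T\psi\|^2\le\frac{e^{nu+o(n)}}Z,\qquad m\|\psi_{E^n}^{-1/4}\Pi_T\psi\|_4^4=\frac{m\,p(T)^2}{p(T_Z)}e^{-nI(T)+o(n)}\le\frac{e^{n(2u-\Lambda_F(T))+o(n)}}Z.$$

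Because $F=\mathcal BF$, either $u\le0$ or $2u\le\Lambda_F(T)$. Put $\Pi_T\psi$ into $\eta$ in the first case and into $\phi$ otherwise. There are polynomially many types, so Lemma 5 gives error at most $e^{o(n)}/Z$. ∎

## 5 A sphere packing bound

In this section the channel need not be monomial.

**Definition 2.** A channel is *regular* if

(a) every isometry $A\to B\otimes E$ sufficiently close to $V$ is degradable, and

(b) $I_c$ has a maximizer $\rho^*>0$ at which its Hessian is negative definite and $v:=v(\rho^*)>0$.

**Theorem 7.** *For a regular channel and all sufficiently small $\Delta=Q-r>0$,*

$$\mathsf E(r)\le\mathsf E_{\rm sp}(r):=\sup_{1<\alpha\le2}(\alpha-1)\big(H_\alpha(\mathcal N)-r\big).$$

*Both sides equal $\Delta^2/(2v)+O(\Delta^3)$. If $\mathcal N^c$ is onto as a linear map, then $\mathsf E(r)=\mathsf E_{\rm sp}(r)-O(\Delta^4)$.*

Thus replacing the factor $(\alpha-1)/\alpha$ in the exponent of [1] by $\alpha-1$ gives an upper bound for all codes.

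**Remark 8.** Regularity is an open condition on $V$. Condition (a) holds for all channels of Corollary 3. It also holds when $\mathcal N$ is injective and has a degrading map $\mathcal M$ with invertible Choi matrix. Indeed, a nearby channel $\mathcal N'$ is degraded by $\mathcal M+(\mathcal N'^c-\mathcal M\mathcal N')\mathcal N'^{+}$, where $\mathcal N'^{+}$ is the pseudoinverse. Such an $\mathcal M$ contracts relative entropy by a factor less than one, so the Hessian condition holds as well.

Both of our converse proofs rest on the following lemma. It says that a code must still carry its entanglement after any local event that is exponentially more likely than its error.

**Lemma 9.** *Consider codes for $V$ of rate $r$ and error at most $e^{-na}$, for infinitely many $n$, with outputs $\psi$. Let $V':A\to B\otimes E$ be degradable, let $L$ be the information density of an input of $V'$, and let $\Pi'=(V'V'^\dagger)^{\otimes n}$. Let $K=K_B\otimes K_E$ be products of projections on $B^n$ and $E^n$ such that*

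$$L^{(n)}K=n\ell_nK,\qquad\ell_n\to\ell,\qquad\liminf\tfrac1n\log\|K\psi\|^2>-a.$$

(i) *If $\|\Pi'K\psi\|\ge e^{-o(n)}\|K\psi\|$, then*

$$r':=r+\liminf\frac1n\log\frac{\|K\psi\|^2}{\|K_E\psi\|^2}\le\min\{\ell,Q(V')\}.$$

(ii) *If $V'=V$ and $a$ is small, then $r\le\ell+(1+\|L\|)\kappa(a)$. Here $\kappa$ depends only on $\dim E$, and $\kappa(a)\to0$ as $a\to0$.*

*Proof.* Let $U$ be a Stinespring isometry of the decoder and $\phi=U^\dagger\Phi U\psi$. Then $\|\psi-\phi\|^2\le e^{-na}$. The vector $\Phi U\psi$ has $RE^n$-marginal $m^{-1}\mathbb 1\otimes\zeta$ with $\zeta\le\psi_{E^n}$. A contraction on a system that is traced out can only decrease a marginal. Hence $\chi=K\phi/\|K\phi\|$ satisfies

$$\chi_{RE^n}\le\mathbb 1\otimes\omega,\qquad\omega=\frac{K_E\psi_{E^n}K_E}{m\|K\phi\|^2}.$$

By hypothesis, $\|K\psi-K\phi\|$ is exponentially smaller than $\|K\psi\|$. So $\operatorname{tr}\omega\le e^{-nr'+o(n)}$, and $\chi$ is exponentially close to $K\psi/\|K\psi\|$. It follows that

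$$\|\Pi'\chi\|\ge e^{-n\delta-o(n)},$$

with $\delta=0$ in case (i). In case (ii) this holds with $\delta=a/2$, because $\|\Pi'\chi\|\ge|\langle\psi|\chi\rangle|\ge\frac12\|K\psi\|$ for large $n$.

Let $\widetilde\Pi$ be the operator of Lemma 11 in the Appendix, with $c_0\theta^2>\delta$. The normalizations $\tilde u$ of $\widetilde\Pi\chi$ and $u$ of $\Pi'\chi$ are then exponentially close. Write $\widetilde\Pi=N\sum_it_iX_i\otimes Y_i$ as in that lemma. Convexity of $y\mapsto|y\rangle\langle y|$ gives

$$(\widetilde\Pi\chi)_{RE^n}\le N^2\,\mathbb 1\otimes\sum_it_iY_i\omega Y_i^\dagger.$$

Conditional entropy is at least conditional min-entropy, so

$$H(B^n)_{\tilde u}-H(E^n)_{\tilde u}\ge n\big(r'-2\delta-2b(\theta)\big)-o(n).$$

An operator on $j$ channel uses shifts eigenvalues of $L^{(n)}$ by at most $2j\|L\|$. Therefore

$$\langle\tilde u|L^{(n)}|\tilde u\rangle\le n(\ell+2\theta\|L\|)+o(n).$$

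Both estimates pass to $u$, the first by Fannes' inequality. Since $u$ is an output of $V'^{\otimes n}$, inequality (2) yields

$$r'\le\min\{\ell+2\theta\|L\|,\ Q(V')\}+2\delta+2b(\theta).$$

For (i), let $\theta\to0$. For (ii), take $\theta=\sqrt{a/c_0}$ and use $r'\ge r-a$. ∎

*Proof of Theorem 7.* We first construct a family of worse channels. The right side of (3) has a unique, nondegenerate maximum at $(\rho^*,\mathcal N^c(\rho^*))$. By (3) and (4), the maximizers of $H_\alpha(\rho|\sigma)$ tend to this point as $\beta\to0$. By the implicit function theorem, for small $\beta$ the maximizer $(\rho_\beta,\sigma_\beta)$ is unique and smooth in $\beta$. Its value is

$$H_\beta:=H_\alpha(\mathcal N)=Q-\tfrac12\beta v+O(\beta^2).\tag{8}$$

Let $Y=\operatorname{tr}_E(\sigma_\beta^{-\beta/2}V\rho_\beta V^\dagger\sigma_\beta^{-\beta/2})$ and $\tau_\beta=Y^\alpha/\operatorname{tr}Y^\alpha$. Then $\|Y\|_\alpha=e^{-\beta H_\beta}$, and the differential of this norm is $\operatorname{tr}(\tau_\beta^\beta\,dY)$. Stationarity in $\rho$ gives $V^\dagger(\tau_\beta^\beta\otimes\sigma_\beta^{-\beta})V=e^{-\beta H_\beta}\mathbb 1$. Thus

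$$V_\beta=e^{\beta(H_\beta-L_\beta)/2}V,\qquad\text{where }L_\beta=-\log\tau_\beta+\log\sigma_\beta,$$

is an isometry.

Stationarity in $\sigma$ says that $\sigma_\beta$ is a critical point of $\operatorname{tr}(\sigma^{-\beta}S)$ among states, where $S=\operatorname{tr}_B(\tau_\beta^{\beta/2}V\rho_\beta V^\dagger\tau_\beta^{\beta/2})$. The divided differences of $t^{-\beta}$ do not vanish, so $S$ is proportional to $\sigma_\beta^{1+\beta}$. Also $Y$ is proportional to $\tau_\beta^{1-\beta}$. Hence the two outputs of $V_\beta$ on $\rho_\beta$ are $\tau_\beta$ and $\sigma_\beta$, and $L_\beta$ is an information density for $V_\beta$.

At $\beta=0$ we have $\frac d{d\beta}V_\beta=\frac12(Q-L_0)V$, so the coherent information of $V_\beta$ at $\rho^*$ has derivative $-v$. The maximum at $\rho^*$ is nondegenerate, and hence $Q(V_\beta)=Q-\beta v+O(\beta^2)$. Fix $\beta_1>0$ such that $V_\beta$ is defined and degradable on $[0,\beta_1]$ and $Q(V_{\beta_1})<Q$.

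Now suppose that there are codes of rate $r$ and error at most $e^{-na}$ for infinitely many $n$, with $a>\mathsf E_{\rm sp}(r)$. Pass to a subsequence along which, for every $j$, the averaged marginal of the input on $j$ channel uses converges. By the quantum de Finetti theorem [18], the limits are $\int\rho^{\otimes j}d\nu(\rho)$ for one probability measure $\nu$. Fix $\hat\rho\in\operatorname{supp}\nu$ and define the continuous functions

$$\ell(\beta)=\operatorname{tr}(\hat\rho\,V_\beta^\dagger L_\beta V_\beta),\qquad c(\beta)=\beta(H_\beta-\ell(\beta)).$$

Fix $\beta\in(0,\beta_1]$ and let $\psi^\beta=V_\beta^{\otimes n}\xi$. By convergence of moments, the law of $L_\beta^{(n)}/n$ in $\psi^\beta$ tends to the law of $\operatorname{tr}(\rho V_\beta^\dagger L_\beta V_\beta)$ under $\nu$. The support of this limit contains $\ell(\beta)$. The operators $\tau_\beta^{\otimes n}$ and $\sigma_\beta^{\otimes n}$ have polynomially many eigenvalues. We can therefore choose products $K$ of their eigenprojections with $\ell_n\to\ell(\beta)$ and $\|K\psi^\beta\|=e^{-o(n)}$.

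Since $K\psi=e^{-n\beta(H_\beta-\ell_n)/2}K\psi^\beta$, we have $\|K\psi\|^2=e^{-nc(\beta)+o(n)}$. Moreover, $K\psi/\|K\psi\|$ has overlap $\|K\psi^\beta\|$ with $\psi^\beta$. Whenever $c(\beta)<a$, Lemma 9(i) gives

$$r-c(\beta)\le\min\{\ell(\beta),Q(V_\beta)\}.\tag{9}$$

The first bound in (9) implies $c(\beta)\le\beta(H_\beta-r+c(\beta))$, that is,

$$c(\beta)\le(\alpha-1)(H_\beta-r)\le\mathsf E_{\rm sp}(r).$$

So $c$ takes no value in $(\mathsf E_{\rm sp}(r),a)$. As $c$ is continuous and $c(0)=0$, we get $c(\beta_1)\le\mathsf E_{\rm sp}(r)\le\Delta$. The second bound in (9) now gives $Q(V_{\beta_1})\ge Q-2\Delta$, which is false for small $\Delta$. This proves $\mathsf E\le\mathsf E_{\rm sp}$.

By (8) and monotonicity in $\alpha$, the supremum in $\mathsf E_{\rm sp}$ is attained at some $\beta=O(\Delta)$ and equals $\Delta^2/(2v)+O(\Delta^3)$. Theorem 4 with $k=1$ and $\rho_0=\rho_1=\rho^*$, together with (4), gives the matching lower bound.

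Finally, let $\mathcal N^c$ be onto and take this optimal $\beta$. There is a state $\rho'=\rho^*+O(\Delta)$ with $\mathcal N^c(\rho')=\sigma_\beta$, and it satisfies $I_c(\rho')=Q-O(\Delta^2)$. Apply Theorem 4 to the inputs $\rho_\beta,\rho',\rho'$, and optimize the second order using (4). This gives

$$\mathsf E(r)\ge\beta\Big(H_\beta-r+\frac{\Delta^2}{2v}-O(\Delta^3)\Big)\ge(1-\beta)\mathsf E_{\rm sp}(r)+\beta\,\mathsf E_{\rm sp}(r)-O(\Delta^4).\qquad∎$$

## 6 Optimality of the fixed point formula

### 6.1 The converse for monomial channels

*Proof of the upper bound in Theorem 2.* Let $P^*$ maximize $I(PW)$. Its information density $L$ is diagonal, and we regard it as a function on $\Gamma$. Since $P^*$ has full support, stationarity shows that $\sum_{y,z}W(y,z|x)L(y,z)$ does not depend on $x$. Thus $V^\dagger LV=I(P^*W)\mathbb 1$, and (2) gives $Q=I(P^*W)$.

The signed measure $U=(Q-L)\,P^*W$ satisfies $U_X=0$, and the derivative of $I$ at $P^*W$ in the direction $U$ is $-v(P^*)$. The set of maximizers is compact. So there are $\varepsilon,v_0>0$ such that, for every $P^*$, all points within distance $2\varepsilon$ of $P^*W$ have entries at least $\varepsilon$ and satisfy $\partial_UI\le-v_0$.

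Let $a_0>0$ be a small constant depending only on the channel, and let $Q-a_0<r<Q$. Suppose that $0<a\le a_0$ and that there are codes of rate $r$ and error at most $e^{-na}$ for infinitely many $n$. We show that $a\le\max F_r$. This suffices, because $\max F_r<a_0$ by Proposition 1.

Let $p_n$ denote the type probabilities of these codes. Define

$$f(P)=a+\sup\limsup\tfrac1n\log p_n(P_n),$$

where the supremum is over subsequences and types $P_n\to P$. By a diagonal argument, the supremum is attained and $f$ is upper semicontinuous. There are polynomially many types, so $\max f=a$. For types $T_n\to T$ and $\mu_n\to\mu$, we have

$$\limsup\tfrac1n\log p_n(T_n)\le f(T_X)-D(T)-a,\qquad\limsup\tfrac1n\log p_n(\mu_n)\le g_f(\mu)-a.\tag{10}$$

For each $T$, the first bound is attained as a limit by some $T_n\to T$ along a subsequence. For such a sequence, let $K^T$ project $B^n$ on the type $(T_n)_Y$ and $E^n$ on the type $(T_n)_Z$. Then $\|K^T\psi\|^2\ge p_n(T_n)$.

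Call $T$ *active* if $D(T)<f(T_X)$. We will prove that

$$2\big(f(T_X)-D(T)\big)\le\Lambda_f(T)\qquad\text{for every active }T.\tag{11}$$

This gives $f\le\mathcal Bf$, and then $a=\max f\le\max F_r$ by Proposition 1.

*Step 1: active distributions are nearly optimal.* Let $f(P)>0$. Mix $P$ with the uniform distribution, giving the latter weight $s\le1/2$. The information density $L_s$ of the mixture satisfies $\|L_s\|=O(\log(1/s))$. Its mean under $PW$ tends to $I(PW)$ as $s\to0$, uniformly in $P$. Lemma 9(ii), applied to $K^{PW}$, shows that this mean is at least $r-(1+\|L_s\|)\kappa(a)$. By choosing first $s$ and then $a_0$ small, we make $I(PW)$ as close to $Q$ as we wish.

An active $T$ also satisfies $\|T-T_XW\|_1\le\sqrt{2a}$, by Pinsker's inequality. So for small $a_0$, every active $T$ is within $\varepsilon$ of some $P^*W$. Its conditional distribution given $X$ is then within $O(\sqrt a)$ of $W$, and defines a degradable reweighting.

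*Step 2: $\Lambda_f(T)>0$ for active $T$.* Put $K=K^T$. Among the joint types with the same $Y$- and $Z$-marginals as $T_n$, let $S_n$ be the most probable. Pass to a subsequence with $S_n\to S$. By (10), $S$ is active. Let $V'$ be the degradable reweighting given by the conditional distribution $W'$ of $S$.

Consider the normalization of $V'^{\otimes n}\Pi_{(S_n)_X}\xi$. By (6), its inner product with $K\psi$ is a sum of non-negative terms, one of which is

$$\sqrt{W'^n(S_n)\,p_n(S_n)}\ge e^{-o(n)}\|K\psi\|.$$

Thus Lemma 9(i) applies. Take for $L$ the information density of the input $S_X$ of $V'$. Its outputs are $T_Y$ and $T_Z$, so $\ell=I(T)$. Using (10), we obtain

$$r+f(T_X)-D(T)-g_f(T_Z)\le I(T).$$

Hence $\Lambda_f(T)\ge f(T_X)-D(T)>0$.

*Step 3: the factor two.* Let $T$ be active, let $U$ belong to a maximizer with $P^*W$ within $\varepsilon$ of $T$, and put $T^t=T+tU$. Let $t_*$ be the first time at which $D(T^t)=f(T_X)$. By Pinsker's inequality, $t_*=O(\sqrt a)$, and the path stays within $2\varepsilon$ of $P^*W$.

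Since $U_X=0$, we have $\partial_UD(S)=\sum U\log\big(S/(S_XW)\big)$. Hence $|\partial_UD|\le C\sqrt a$ within distance $t_*\|U\|$ of any active distribution, where $C$ depends only on the channel. In particular,

$$f(T_X)-D(T)\le C\sqrt a\,t_*.\tag{12}$$

For $t<t_*$ the distribution $T^t$ is active, so $g_f(T^t_Z)>0$. A maximizer $T'$ in $g_f(T^t_Z)$ is therefore active too. Now $T'-tU$ is a distribution with marginals $T'_X$ and $T_Z$. It follows that

$$g_f(T_Z)\ge g_f(T^t_Z)-C\sqrt a\,t.$$

Also $I(T)\ge I(T^t)+v_0t$. Adding these bounds and applying Step 2 to $T^t$ gives $\Lambda_f(T)\ge(v_0-C\sqrt a)\,t$. Let $t\to t_*$. If $3C\sqrt{a_0}\le v_0$, then (12) yields (11). ∎

### 6.2 The amplitude damping channel

Let $V|0\rangle=|00\rangle$ and $V|1\rangle=\sqrt{1-\gamma}\,|10\rangle+\sqrt\gamma\,|01\rangle$, with $0<\gamma<1/2$. A distribution $T$ is described by $w=T_X(1)$ and $k=T_Z(1)$, and

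$$D(w,k)=k\log\frac k{\gamma w}+(w-k)\log\frac{w-k}{(1-\gamma)w},\qquad I(w,k)=h(w-k)-h(k).$$

The function $I(w,\gamma w)$ is strictly concave, with an interior maximizer $w^*$. At $(w^*,\gamma w^*)$ we have $\partial_kI<0$ and $w\partial_wI+k\partial_kI=0$.

**Theorem 10.** *For the amplitude damping channel, $\mathsf E(r)>\mathsf E_{\rm rc}(r)$ for all $r<Q$ sufficiently close to $Q$.*

*Proof.* Write $F=F_r$ and $a=\mathsf E(r)=\max F$. Below, $c$ denotes positive constants depending only on $\gamma$, and $o(1)$ and $o(\sqrt a)$ refer to $\Delta=Q-r\to0$. By Theorem 4, (4) and Proposition 1, we have $c\Delta^2\le a\le\Delta$.

Suppose that $\mathsf E_{\rm rc}(r)=a$. Taking tensor powers in (5), we find block lengths $n\to\infty$, outputs $\psi$ and orders $\alpha_n\to\alpha$ such that

$$e^{n(\alpha_n-1)r}\,\|\psi_{E^n}^{-\beta_n/2}\psi\|_{2\alpha_n}^{2\alpha_n}\le e^{-na+o(n)}.\tag{13}$$

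By (2) and (3), $\alpha-1\ge a/\Delta$. Hence $\beta\ge c\sqrt a$.

Conditioned on the type $(w,k)$, the channel moves $nk$ of the $nw$ excitations to $E^n$, in uniform superposition. If $k\le w/2$, this isometry is degradable: the receiver splits off another $nk$ excitations. Data processing relative to the uniform input then gives $H(R|E^n)\le nI(w,k)+o(n)$. If $k>w/2$, it is antidegradable, and $H(R|E^n)\le0$.

Measure the type of $E^n$ and keep only the term with type $(w,k)$. Data processing and $D_\alpha\ge D$ give

$$\|\psi_{E^n}^{-\beta_n/2}\psi\|_{2\alpha_n}^{2\alpha_n}\ge p_n(w,k)^{\alpha_n}\,p_n(k)^{1-\alpha_n}\,e^{-n(\alpha_n-1)[I(w,k)]_+-o(n)}.$$

Define $f$ from these probabilities as in Section 6.1. By (10) and (13),

$$f(w)\le D(w,k)+\beta\big([I(w,k)]_+-r+g_f(k)\big).\tag{14}$$

If $D(w,k)<f(w)$, this forces $I(w,k)>r-a>0$. Since $\beta\le1/2$, we get $f\le\mathcal Bf$ and hence $f\le F$. The two functions have the same maximum, so they agree at a point where $F=a$.

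We need two regularity properties of $F$. Fix a closed interval $J$ around $w^*$ on which $I(w,\gamma w)>0$ and $\partial_kI(w,\gamma w)<0$. Since $F(w)\le\frac12[I(w,\gamma w)-r+a]_+$, the set $\{F>0\}$ lies within $o(1)$ of $w^*$.

First, let $w\in J$ and $D(w,k)\le2a$. Every maximizer $w'$ in $g_F(k)$ has $D(w',k)\le3a$. Therefore $w'=w+O(\sqrt a)$ and $\partial_kD(w',k)=O(\sqrt a)$. In this region $g_F$ is thus locally Lipschitz with constant $O(\sqrt a)$, and $\Lambda_F(w,\cdot)$ decreases at rate at least $c$.

Second, $F$ is locally Lipschitz on $\{F>0\}$ with constant $o(\sqrt a)$. To see this, let $k$ attain the minimum in $\mathcal BF(w)$, and scale $(w,k)$ by $1+t$ with $|t|$ small. This multiplies $D$, which is at most $a$, by $1+t$. It changes $\Lambda_F$ by $o(1)|t|$. Increasing $k$ by a further $o(1)|t|$ undoes any increase of $\Lambda_F$, and changes $D$ by $o(\sqrt a)|t|$. So $F((1+t)w)\le F(w)+o(\sqrt a)|t|$ for both signs of $t$, and the claim follows by continuity of $F$.

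Now let $w$ be the largest point of the nonempty closed set $\{w\in J:f(w)=F(w)\}$. Let $k$ attain the minimum in $\mathcal BF(w)$. For $k'$ near $k$, inequality (14) gives

$$F(w)\le D(w,k')+\beta\Lambda_f(w,k')\le D(w,k')+\beta\Lambda_F(w,k').$$

At $k'=k$ the right side is at most $F(w)$, so equality holds throughout. Consequently $g_f(k)=g_F(k)$, and $k$ is a local minimizer of the right side. The latter implies $\partial_kD(w,k)\ge c\beta$, and hence

$$k/w\ge\gamma+c\sqrt a.$$

In particular $F(w)\ge D(w,k)>0$, so $w=w^*+o(1)$ and $g_F(k)\ge0$.

Let $w'$ attain the maximum in $g_f(k)$. Then $f(w')=F(w')$, and $w'$ maximizes $F-D(\cdot,k)$. By the first regularity property $w'\in J$, so $w'\le w$. Therefore $F(w')\ge D(w',k)>0$ and

$$\partial_wD(w',k)=\log\frac{1-k/w'}{1-\gamma}\le-c\sqrt a.$$

By the second regularity property, $F-D(\cdot,k)$ is strictly increasing near $w'$. This contradicts the maximality of $w'$. ∎

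## Appendix A. Approximating a product projection

We use the following result of Beigi and Tomamichel [7, polynomial projector approximation lemma], with degree $\lceil\theta n\rceil$. It is based on Sherstov's approximation of the NOR function.

**Lemma 11** ([7])**.** *There is a universal constant $c_0>0$ with the following property. Let $\Pi$ be a projection on $B\otimes E$, let $0<\theta<1/2$, and put $b(\theta)=h(\theta)+\theta\log\big(2(\dim E)^2\big)$. For large $n$ there is an operator $\widetilde\Pi$ such that*

(i) $\|\widetilde\Pi-\Pi^{\otimes n}\|\le e^{-c_0\theta^2n}$;

(ii) *$\widetilde\Pi$ is a sum of operators, each acting on at most $\lceil\theta n\rceil$ of the pairs $B_iE_i$;*

(iii) *$\widetilde\Pi=N\sum_it_iX_i\otimes Y_i$, where $(t_i)$ is a probability vector, $X_i$ and $Y_i$ are contractions on $B^n$ and $E^n$, and $N\le e^{nb(\theta)+o(n)}$.*
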